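# Sharp well-posedness of the two-sided characteristic Cauchy problem in all Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupo solved the global two-sided characteristic Cauchy problem for scalar wave equations with smooth data and proved uniqueness in $H^{1/2+\varepsilon}_{\rm loc}$. Under the same geometric hypotheses, we solve it for arbitrary distributional data and for normally hyperbolic operators on vector bundles. Uniqueness holds in $H^{-1/2}_{\rm loc}$, and this exponent is optimal. For every real $s$ we determine exactly which data give an $H^s$ solution, both on one side of the hypersurface and across it.

## 1. Introduction

### 1.1 The problem

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $n\ge2$ and signature $(+,-,\dots,-)$. Let $P=g^{ab}\partial_a\partial_b+(\text{lower order})$ be a normally hyperbolic operator with smooth coefficients on a vector bundle over $M$. We may take the bundle complex, and we omit it from the notation.

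As in [L], let $\mathcal N$ be a nonempty, closed, achronal, smooth null hypersurface whose generators are inextendible in $M$. Put
$$I^\pm=I^\pm(\mathcal N),\qquad J^\pm=J^\pm(\mathcal N),\qquad \Omega=J^+\cup J^-,$$
and let $1_\pm$ be the indicator function of $I^\pm$.

A set is *past compact* if it meets every $J^-(p)$ in a compact set. *Future compact* is defined dually, and *temporally compact* means both. Such sets are closed. These terms always refer to $M$.

A distribution on $M$ is **admissible** if it is supported in $K_+\cup K_-$ for some past compact $K_+\subset J^+$ and future compact $K_-\subset J^-$. For functions this is the support condition of [L]. The two-sided problem asks for an admissible $\phi$ with
$$P\phi=F,\qquad \phi|_{\mathcal N}=f .$$

### 1.2 Known results

For scalar $P$, smooth admissible $F$, and smooth $f$ of temporally compact support, Lupo [L] constructs a solution that is smooth on each side of $\mathcal N$, using Rendall's method [R]. It lies in $H^s_{\rm loc}$ for $s<3/2$. He proves uniqueness in $H^{1/2+\varepsilon}_{\rm loc}$ and continuous dependence on data in $C_c^\infty$.

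More is known for one-sided (Goursat) problems.

- At the energy level $s=1$, Hörmander [H1] proved that $H^1$ data correspond exactly to finite energy solutions. Nicolas [N] extended this to rough coefficients, and Bär–Tagne Wafo [BW] treated general globally hyperbolic spacetimes. See also Gérard–Wrochna [GW]. These works allow non-smooth hypersurfaces, which we do not treat.
- At integer orders $m$, Müller zum Hagen–Seifert [MS] obtain $H^m$ solutions from $H^{2m-1}$ data. See [M, CCW] for further integer-order results. Häfner–Nicolas [HN] find the data space for $H^1$ Dirac fields on a cone.
- For the Klein–Gordon equation in Minkowski space, Ullrich [U] treats tempered distributions using a modified notion of restriction.

I know of no earlier characterization of the data space on a curved background at fractional or negative orders, and of no improvement of Lupo's uniqueness exponent.

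### 1.3 New results

Fix a smooth Cauchy temporal function $t$ from $M$ onto $\mathbb R$ [BS], and put $S=\mathcal N\cap\{t=0\}$. The generators identify $\mathcal N$ with $\mathbb R_v\times S_y$, where $v=t$. Write $z=(v,y)$, with dual variable $\zeta=(\xi,\eta)$.

**The data spaces.** For $s\in\mathbb R$, let $X^s_{\rm loc}$ be the space of distributions $f$ on $\mathcal N$ such that
$$\int\langle\xi\rangle^{2-2s}\,\langle\zeta\rangle^{4s-2}\,|\widehat{\chi f}(\zeta)|^2\,d\zeta<\infty \tag{1}$$
in every product chart, for every compactly supported smooth cutoff $\chi$. For example, $X^1=H^1$ and $X^{1/2}=L^2_yH^{1/2}_v$. If $n=2$, then $X^s=H^s$.

**Traces.** In §2 we construct coordinates $(u,v,y)$ near $\mathcal N$ with $\mathcal N=\{u=0\}$ and $\pm u>0$ in $I^\pm$. We write $\gamma_\pm\phi=f$ if, near each point of $\mathcal N$, the restriction of $\phi$ to $\pm u>0$ is a continuous $\mathcal D'$-valued function of $u$ with limit $f$ at $u=0$. For $\phi\in H^s_{\rm loc}$ with $s>1/2$, both are the usual trace.

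**The layer operator.** For smooth $f$ with smooth extension $\tilde f$, the expression
$$Tf=P(1_+\tilde f)-1_+P\tilde f\qquad\text{on }\Omega$$
defines a distribution supported in $\operatorname{supp}f$, as in [L]. By (3) below, $T$ extends continuously to a map $\mathcal D'(\mathcal N)\to\mathcal D'(M)$. Let $G_+$ and $G_-$ be the retarded and advanced Green operators.

Let $\mathrm{Sol}_+$ be the space of distributional solutions of $P\phi=0$ on $I^+$ that extend to distributions on $\Omega$ and are supported in a past compact subset of $J^+$. Define $\mathrm{Sol}_-$ dually. We write $\phi\in\bar H^s_{\rm loc}(J^\pm)$ if, near every point of $J^\pm$, $\phi$ is the restriction to $I^\pm$ of an $H^s$ section.

**Theorem 1 (one side).**

(a) *Every $\phi\in\mathrm{Sol}_+$ has a trace. The map $\gamma_+$ is a bijection from $\mathrm{Sol}_+$ onto the distributions on $\mathcal N$ with past compact support. Its inverse is $f\mapsto(G_+Tf)|_{I^+}$.*

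(b) *For every $s\in\mathbb R$ and $\phi\in\mathrm{Sol}_+$,*
$$\phi\in\bar H^s_{\rm loc}(J^+)\iff\gamma_+\phi\in X^s_{\rm loc}.$$

*The time-reversed statements hold with $-G_-T$ in place of $G_+T$.*

Since $G_\pm T$ is intrinsic, it follows that $X^s_{\rm loc}$ and the traces of these solutions do not depend on the choice of $t$ or $u$.

**Theorem 2 (two sides).** *Let $f\in\mathcal D'(\mathcal N)$ have temporally compact support. Let $F\in H^\sigma_{\rm loc}(M)$ be admissible, with $\sigma>-1/2$. Put*
$$\phi_{f,F}=(G_+-G_-)Tf+G_+(1_+F)+G_-(1_-F).$$

(a) **Existence.** *$\phi_{f,F}$ is an admissible solution of $P\phi=F$ with $\gamma_+\phi=\gamma_-\phi=f$. Every admissible distributional solution of $P\phi=F$ has both traces. If both equal $f$, it differs from $\phi_{f,F}$ by a distribution supported in $\mathcal N$.*

(b) **Uniqueness.** *Let $\phi\in H^{-1/2}_{\rm loc}+L^1_{\rm loc}$ be admissible with $P\phi=F$. If at least one of $\gamma_\pm\phi$ equals $f$, then $\phi=\phi_{f,F}$.*

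(c) **Regularity below $3/2$.** *If $s<3/2$ and $s\le\sigma+1$, then $\phi_{f,F}\in H^s_{\rm loc}(M)$ if and only if $f\in X^s_{\rm loc}$.*

(d) **Regularity at all orders.** *If $F$ is smooth, the limits $f_j^\pm=\lim_{u\to\pm0}\partial_u^j\phi_{f,F}$, taken in a local frame, exist for all $j$. For every $s\in\mathbb R$,*
$$\phi_{f,F}\in H^s_{\rm loc}(M)\iff f\in X^s_{\rm loc}\ \text{ and }\ f_j^+=f_j^-\ \text{ for all integers }1\le j\le s-\tfrac12 .$$

(e) **Stability.** *Fix $s\in\mathbb R$ and a temporally compact $K\subset\mathcal N$. The data supported in $K$ that satisfy the conditions in (d), with $F=0$, form a closed subspace of $X^s_{\rm loc}$. The map $f\mapsto\phi_{f,0}$ is a topological isomorphism from it onto a closed subspace of $H^s_{\rm loc}(M)$.*

The $f_j^\pm$ are computed from the data by integration along the generators; see (12).

For $1/2<s<3/2$, the two traces of an admissible $H^s_{\rm loc}$ section agree, so they have temporally compact support. Hence (b) and (c) show that $\phi\mapsto(\phi|_{\mathcal N},P\phi)$ is a bijection
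$$\{\phi\in H^s_{\rm loc}\text{ admissible}: P\phi\in H^{s-1}_{\rm loc}\}\longrightarrow X^s_{\rm tc}\times\{F\in H^{s-1}_{\rm loc}\text{ admissible}\},$$
where "tc" denotes temporally compact support.

**Theorem 3 (sharpness).** *The following hold for every $(M,g,\mathcal N)$ as above.*

(a) *For some real $q\in C^\infty(M)$, the equation $(\Box_g+q)\phi=0$ has a nonzero admissible solution with $\gamma_\pm\phi=0$ that lies in $H^s_{\rm loc}$ for all $s<-1/2$.*

(b) *If $n\ge3$, then for every $P$ there is $f\in C_c^\infty(\mathcal N)$ with $\phi_{f,0}\notin H^{3/2}_{\rm loc}$.*

(c) *Let $n\geq 3$. All data in $H^r_c(\mathcal N)$ give solutions in $\bar H^s_{\rm loc}(J^+)$ if and only if $r\ge\max(s,2s-1)$. All elements of $\mathrm{Sol}_+\cap\bar H^s_{\rm loc}(J^+)$ have trace in $H^r_{\rm loc}$ if and only if $r\le\min(s,2s-1)$.*

I claim no novelty for the energy level $s=1$, or for the sufficiency of $H^{2m-1}$ data at integer orders. The formula $(G_+-G_-)Tf$ for smooth scalar data is Lupo's.

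**Method.** Near $\mathcal N$ the equation is an evolution in $u$ whose generator has size $\omega=\langle\zeta\rangle^2/\langle\xi\rangle$. We show that, on solutions, $H^s$ regularity is equivalent to $\omega(D)^s\phi\in L^2$. This is a characteristic analogue of partial hypoellipticity at a non-characteristic boundary [H2, App. B]. After conjugation by an exponential, the generator is dissipative with real part of size $\langle\zeta\rangle^2/\langle\xi\rangle^2$. The trace weight is therefore $\omega^s\langle\xi\rangle/\langle\zeta\rangle$, which gives (1).

## 2. Background and normal form

We use the following known facts and their time reversals.

**(F1)** The set $\Omega$ is open and is the disjoint union of $I^-$, $\mathcal N$ and $I^+$, and $J^\pm=\mathcal N\cup I^\pm$. If $K$ is past compact, so is $J^+(K)$, and $K\cap J^-(C)$ is compact for compact $C$. If also $K\subset\mathcal N$, then $J^+(K)\cap\mathcal N$ is the union of the future half-generators starting in $K$. See [L, Apps. A, B] and [B].

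**(F2)** $P$ is bijective on distributions with past compact support, and on smooth sections with past compact support. Its inverse $G_+$ satisfies $\operatorname{supp}G_+F\subset J^+(\operatorname{supp}F)$. It is sequentially continuous on distributions supported in a fixed past compact set [B].

**(F3)** If $F\in H^{s-1}_{\rm loc}$ has past compact support, then $G_+F\in H^s_{\rm loc}$. Indeed, by propagation of Sobolev singularities ([DH]; [IS] for bundles), the $H^s$ wave front set of $G_+F$ is a union of inextendible null bicharacteristics. None of these lies over a past compact set.

**(F4)** The indicator of a half-space is a bounded multiplier on $H^\sigma(\mathbb R^n)$ for $|\sigma|<1/2$ [St].

### Coordinates

Let $\Sigma=\{t=0\}$. A future null normal of $\mathcal N$ gives a nonvanishing conormal to $S$ in $\Sigma$. Choose a tubular neighbourhood of $S$ in $\Sigma$, with variables $(u,y)$, such that $du$ is a positive multiple of this conormal on $S$.

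At each point of this neighbourhood there is a unique future null vector $\ell$ with $\ell^\flat|_{T\Sigma}=du$. Let $\Phi(u,v,y)$ be the point where the geodesic with initial velocity $\ell$ meets $\{t=v\}$. Denote the velocity of that geodesic again by $\ell$.

In a variation through null geodesics, the scalar product of $\ell$ with the variation field is constant along each geodesic. It is also unaffected by reparametrization of the variation. Hence
$$g(\ell,\partial_u\Phi)=1,\qquad g(\ell,\partial_v\Phi)=g(\ell,\partial_{y^j}\Phi)=0 .$$
The map $\Phi$ embeds $\{u=0\}$ onto $\mathcal N$, and these identities show that it is a local diffeomorphism there. So it restricts to a diffeomorphism onto a neighbourhood of $\mathcal N$ in $\Omega$, which we call the *collar*.

In the collar, $\nabla u=\ell=\mu\,\partial_v$ with $\mu>0$. Thus $u$ increases along future timelike curves, and after shrinking the collar we have $\pm u>0$ exactly in $I^\pm$. Moreover $g^{uu}=g^{uy^j}=0$, $g^{uv}=\mu$ and $g^{vv}>0$. The matrix $g^{y^jy^k}$ is negative definite, because the $dy^j$ are orthogonal to the null covector $du$ and independent of it. Therefore
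$$\mu^{-1}P=2\partial_u\partial_v+\beta\,\partial_u+(\text{terms without }\partial_u).$$

A **box** is a set
$$B=(-\varepsilon,\varepsilon)\times V,\qquad V=(v_0,v_1)\times Y,$$
whose closure lies in the collar, where $Y$ is a ball relatively compact in a chart of $S$. Put $B_+=B\cap\{u>0\}$.

Near $\bar B$, change the frame by an invertible matrix solution $U$ of $2\partial_vU+\beta U=0$. In the new frame $P=\mu P_0$, where
$$P_0=2\partial_u\partial_v+Q,\qquad Q=\partial_v\circ(a\partial_v+b^j\partial_j)-\partial_j\circ h^{jk}\partial_k+Q_1 . \tag{2}$$
Here $\partial_j=\partial_{y^j}$. The coefficients $a,b^j,h^{jk}$ are real scalars, $a>0$, and $(h^{jk})$ is symmetric positive definite. The operator $Q_1$ is a first-order matrix operator without $\partial_u$. In this frame
$$Tf=2\mu\,(\partial_vf)\,\delta(u). \tag{3}$$

Extend $Q$ from $\bar B$ to $\mathbb R^n$ by a convex combination with $\partial_v^2-\Delta_y$. The extension has the properties just listed and equals $\partial_v^2-\Delta_y$ outside a compact set. We call such a $P_0$ a **model operator**.

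The principal symbol of a model operator defines a Lorentzian metric on $\mathbb R^n$ with $dv$ uniformly timelike, so this metric is globally hyperbolic. The covector $du$ is null and has positive scalar product with $dv$. Hence both $u$ and $v$ are nondecreasing along its future causal curves.

We shall choose boxes as follows.

**(B)** *Let $K$ be past compact, and fix $Y$ and $v_1$. If $v_0$ is sufficiently negative, and then $\varepsilon$ sufficiently small, $K$ misses $\bar B\cap\{v\le v_0+1\}$.*

Indeed, $K\cap J^-(\{0\}\times\{v_1\}\times\bar Y)$ is compact. This gives the claim on $u=0$, and it persists for small $|u|$ because $K$ is closed. A future compact set can be kept away from the end $v=v_1$ in the same way.

## 3. Weighted spaces

Fix a model operator. Let $\theta=(\tau,\xi,\eta)$ be dual to $(u,v,y)$. For a parameter $\rho\ge1$ put $L=\partial_v+\rho$ and
$$\lambda=(\rho^2+\xi^2)^{1/2},\qquad \Lambda=(\lambda^2+|\eta|^2)^{1/2},\qquad \omega=\Lambda^2/\lambda,$$
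$$R=(\Lambda^2+\tau^2)^{1/2},\qquad W=(\omega^2+\tau^2)^{1/2}.$$
Then $\rho\le\lambda\le\Lambda\le\min(\omega,R)$ and $\max(\omega,R)\le W$.

A *weight* $m$ is a product of real powers of these five functions and of $1+\nu\Lambda$, where $0\le\nu\le1$. It is *tangential* if it does not involve $R$ or $W$.

Let $H(m)$ be the Hilbert space on $\mathbb R^n$ with norm $\|\psi\|_m=\|m(D)\psi\|_{L^2}$. For tangential $m$, let $H_z(m)$ be the corresponding space on $\mathbb R^{n-1}_z$, with norm $|\cdot|_m$ and inner product $(\cdot,\cdot)_m$. As sets, these spaces do not depend on $\rho$.

We have $H(R^s)=H^s$. The weight defining $X^s$ is
$$x_s=\lambda^{1-s}\Lambda^{2s-1}=\omega^s\lambda/\Lambda=\omega^{s-1}\Lambda,\qquad\text{and}\qquad x_s\,x_{1-s}=\lambda . \tag{4}$$

The functions $\lambda,\Lambda,R$ and $\nu^{-1}+\Lambda$ (for $\nu>0$) are 1-Lipschitz and at least $\lambda$. Also $|\nabla W|\le1+3\omega/\lambda\le4W/\lambda$. It follows that every weight satisfies
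$$m(\theta)\le C\langle\theta-\theta'\rangle^Nm(\theta'),\qquad|\nabla m|\le Cm/\lambda, \tag{5}$$
with $C,N$ independent of $\rho$ and $\nu$. Consequently
$$|m(\theta)-m(\theta')|\le C\langle\theta-\theta'\rangle^{N'}\,m(\theta')/\lambda(\theta').$$

Let $\alpha$ be smooth and constant outside a compact set. Young's inequality on the Fourier side gives
$$\|\alpha\psi\|_m\le C\|\psi\|_m,\qquad\|[m(D),\alpha]\psi\|_{m'}\le C\|\psi\|_{mm'/\lambda}, \tag{6}$$
uniformly in $\rho$ and $\nu$. For tangential weights the same bounds hold on each slice $u=\text{const}$, uniformly in $u$. The first bound also holds for $\alpha=\alpha(u)\in C_c^\infty(\mathbb R)$.

Let $\bar H(m)$ be the space of restrictions to $\{u>0\}$ of elements of $H(m)$. For tangential $m$ it equals $L^2(\mathbb R_+;H_z(m))$. Define $H_{\rm loc}(m)\subset\mathcal D'(B)$ and $\bar H_{\rm loc}(m)\subset\mathcal D'(B_+)$ by requiring $\chi\phi\in H(m)$, respectively $\chi\phi\in\bar H(m)$, for all $\chi\in C_c^\infty(B)$.

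We say that $\phi$ *vanishes initially* if it vanishes for $v<v_0+\delta$, for some $\delta>0$. Put $\Delta_h=\partial_v^2+\partial_jh^{jk}\partial_k$.

**Lemma 4.** *Let $m$ be a weight and $\phi\in\mathcal D'(B_+)$.*

(a) *If $\phi\in\bar H_{\rm loc}(m\omega)$ and $\partial_u\phi\in\bar H_{\rm loc}(m)$, then $\phi\in\bar H_{\rm loc}(mW)$.*

(b) *If $\phi\in\bar H_{\rm loc}(m\Lambda)$ and $\Delta_h\phi\in\bar H_{\rm loc}(m)$, then $\phi\in\bar H_{\rm loc}(m\Lambda^2)$.*

(c) *If $\phi$ vanishes initially and $\partial_v\phi\in\bar H_{\rm loc}(m)$, then $\phi\in\bar H_{\rm loc}(m\lambda)$.*

*Parts (a) and (b) also hold on $B$, without the bars.*

*Proof.* Let $m_1\le m$ and $p$ be weights. Suppose an operator $Z$ is an isomorphism both $H(m_1p)\to H(m_1)$ and $H(mp)\to H(m)$. Suppose also that $Z$ and $Z^{-1}$ preserve vanishing on $\{u>0\}$. Then
$$\psi\in\bar H(m_1p),\quad Z\psi\in\bar H(m)\quad\Longrightarrow\quad\psi\in\bar H(mp). \tag{7}$$
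To see this, extend $\psi$ to $\tilde\psi\in H(m_1p)$ and $Z\psi$ to $\Psi\in H(m)$. Then $Z^{-1}\Psi-\tilde\psi=Z^{-1}(\Psi-Z\tilde\psi)$ vanishes for $u>0$. Without the bars, (7) is immediate.

(a) Take $Z=\omega(D)-\partial_u$, whose symbol has modulus $p=W$. Its inverse is
$$(Z^{-1}\Psi)(u)=\int_0^\infty e^{-r\omega(D)}\Psi(u+r)\,dr,$$
which preserves vanishing on $\{u>0\}$. Apply (7) to $\psi=\chi\phi$ with $m_1=m\omega/W$.

(b) Take $Z=\rho^2-\Delta_h$ and $p=\Lambda^2$. For any weight $m_0$, integration by parts and (6) give
$$\operatorname{Re}\big(m_0(D)Z\psi,\,m_0(D)\psi\big)_{L^2}\ge(c-C/\rho)\,\|\psi\|_{m_0\Lambda}^2,\qquad c>0.$$
For large $\rho$, the Lax–Milgram lemma shows that $Z:H(m_0\Lambda)\to H(m_0/\Lambda)$ is an isomorphism. We use this with $m_0=m$ and with $m_0=m\Lambda$.

If $Z\psi=0$ for $u>0$, then $Z(\alpha\psi)=0$ for every $\alpha=\alpha(u)\in C_c^\infty(0,\infty)$. Hence $\psi=0$ for $u>0$. Since $[\Delta_h,\chi]$ is a first-order operator without $\partial_u$, (7) applies to $\psi=\chi\phi$ with $m_1=m/\Lambda$.

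(c) Fix $v'<v_1$ and a cutoff $\chi_1(u,y)$. Let $\chi_2\in C_c^\infty(v_0,v_1)$ equal 1 on $[v_0+\delta/2,v']$. Extend $e^{-\rho v}\chi_1\chi_2\partial_v\phi$ to $\Psi\in H(m)$. Then
$$L^{-1}\Psi=\int_0^\infty e^{-\rho r}\,\Psi(u,v-r,y)\,dr\in H(m\lambda).$$
On $\{u>0,\ v<v'\}$, the distributions $e^{\rho v}L^{-1}\Psi$ and $\chi_1\phi$ have the same $v$-derivative, and both vanish for $v<v_0+\delta$. So they coincide there. ∎

## 4. The local theorem

### 4.1 Energy estimates

Let $P_\rho=e^{-\rho v}P_0e^{\rho v}$ and $Q_{1,\rho}=e^{-\rho v}Q_1e^{\rho v}$. By (2),
$$L^{-1}P_\rho=2\partial_u+A,\qquad A=A_0+L^{-1}Q_{1,\rho},\qquad A_0=aL+b^j\partial_j-\partial_jL^{-1}h^{jk}\partial_k .$$
For tangential $m$, the operator $A=A(u)$ maps $H_z(m\omega)$ boundedly to $H_z(m)$, uniformly in $u$.

**Lemma 5.** *Let $m$ be a tangential weight. There are $c,C>0$, independent of $\rho,\nu,u$, such that for $\psi\in H_z(m\omega)$,*
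$$(c\rho-C)\,|\psi|^2_{m\Lambda/\lambda}\le\operatorname{Re}(A\psi,\psi)_m\le C\rho\,|\psi|^2_{m\Lambda/\lambda}.$$

*Proof.* By density we may take $\psi$ Schwartz. Put $\varphi=m(D)\psi$ and $\varphi_j=L^{-1}\partial_j\varphi$. Unmarked norms and products are those of $L^2(\mathbb R^{n-1})$. Then
$$\mathcal E:=|\psi|^2_{m\Lambda/\lambda}=|\varphi|^2_{\Lambda/\lambda}=|\varphi|^2+\sum_j|\varphi_j|^2 .$$
We have
$$m(D)A\psi-A_0\varphi=[m(D),a]L\psi+[m(D),b^j]\partial_j\psi-\partial_jL^{-1}[m(D),h^{jk}]\partial_k\psi+m(D)L^{-1}Q_{1,\rho}\psi .$$
By (6), the norms $|\cdot|_{\lambda/\Lambda}$ of the four terms are bounded by constant multiples of
$$|\psi|_{m\lambda/\Lambda},\qquad|\psi|_m,\qquad|\psi|_{m\Lambda/\lambda},\qquad|\psi|_m .$$
Each of these is at most $\mathcal E^{1/2}$. Hence $(A\psi,\psi)_m=(A_0\varphi,\varphi)+O(\mathcal E)$, uniformly in the parameters.

Since $a$ and $b^j$ are real scalars, integration by parts gives
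$$\operatorname{Re}\big((aL+b^j\partial_j)\varphi,\varphi\big)=\rho\,(a\varphi,\varphi)+O(\mathcal E).$$
Since $L^{-1}h^{jk}L=h^{jk}-L^{-1}(\partial_vh^{jk})$, the remaining term of $(A_0\varphi,\varphi)$ is
$$(L^{-1}h^{jk}L\varphi_k,L\varphi_j)=(h^{jk}\varphi_k,L\varphi_j)-\big(L^*L^{-1}(\partial_vh^{jk})\varphi_k,\varphi_j\big).$$
The operator $L^*L^{-1}$ is unitary, so the last term is $O(\mathcal E)$. Integrating by parts in the first term, we obtain
$$\operatorname{Re}(A\psi,\psi)_m=\rho\big[(a\varphi,\varphi)+(h^{jk}\varphi_k,\varphi_j)\big]+O(\mathcal E).$$
The bracket is comparable to $\mathcal E$. ∎

**Lemma 6.** *Let $s\in\mathbb R$.*

(a) *If $\rho$ is large enough, every Schwartz function $\psi$ on $\mathbb R^n$ satisfies $|\psi(0,\cdot)|_{x_s}\le\|P_\rho\psi\|_{\omega^{s-1}}$.*

(b) *If $\psi\in\bar H(\omega^s)$ and $P_\rho\psi\in\bar H(\omega^{s-1})$, then $\psi$ has a boundary value $\psi(0,\cdot)\in H_z(x_s)$.*

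*Proof.* For a tangential weight $m$ and sufficiently regular $\psi$,
$$\frac d{du}|\psi|_m^2=\operatorname{Re}(L^{-1}P_\rho\psi,\psi)_m-\operatorname{Re}(A\psi,\psi)_m . \tag{8}$$
The first term on the right has modulus at most $|P_\rho\psi|_{m/\Lambda}\,|\psi|_{m\Lambda/\lambda}$.

(a) Take $m=x_s$, and $\rho$ so large that $c\rho-C\ge1$ in Lemma 5. By (4),
$$\frac d{du}|\psi|_{x_s}^2\le|P_\rho\psi|_{\omega^{s-1}}|\psi|_{\omega^s}-|\psi|^2_{\omega^s}\le|P_\rho\psi|^2_{\omega^{s-1}} .$$
Integrate over $u<0$.

(b) The identity $2\partial_u\psi=L^{-1}P_\rho\psi-A\psi$ shows that $\psi\in H^1(\mathbb R_+;H_z(\omega^{s-1}))$. For $\nu>0$ take $m=x_s(1+\nu\Lambda)^{-1}$. Since $m\le\nu^{-1}\omega^{s-1}$, both (8) and Lemma 5 apply. Integration over $u>0$ gives
$$|\psi(0,\cdot)|_m^2\le C_\rho\int_0^\infty\big(|\psi|^2_{\omega^s}+|P_\rho\psi|^2_{\omega^{s-1}}\big)\,du,$$
with $C_\rho$ independent of $\nu$. Let $\nu\to0$ and use monotone convergence. ∎

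### 4.2 Automatic regularity of solutions

**Lemma 7.** *Let $\phi\in\bar H_{\rm loc}(m)$ solve $P_0\phi=0$ in $B_+$.*

(a) *Then $\phi\in\bar H_{\rm loc}(mW/R)$. The same holds for solutions on $B$, without the bars.*

(b) *If $\phi$ vanishes initially, then $\phi\in\bar H_{\rm loc}(mW/\omega)$.*

*Proof.* (a) By (2),
$$\Delta_h\phi=2\partial_u\partial_v\phi+\partial_v\big((a+1)\partial_v+b^j\partial_j\big)\phi+Q_1\phi\in\bar H_{\rm loc}\big(m/(\lambda R)\big).$$
Since $m\Lambda/(\lambda R)\le m$, Lemma 4(b) gives $\phi\in\bar H_{\rm loc}(m\omega/R)$. Also $\partial_u\phi\in\bar H_{\rm loc}(m/R)$. Now apply Lemma 4(a).

(b) We have $\partial_v(\partial_u\phi)=-\frac12Q\phi\in\bar H_{\rm loc}(m/\Lambda^2)$. Lemma 4(c) gives $\partial_u\phi\in\bar H_{\rm loc}(m/\omega)$. Again apply Lemma 4(a). ∎

**Proposition 8.** *Let $\phi\in\mathcal D'(B_+)$ solve $P_0\phi=0$, vanish initially, and extend to a distribution near $\bar B$. Then $\phi\in C^\infty([0,\varepsilon);\mathcal D'(V))$. Put $f=\phi(0,\cdot)$, and let $s\in\mathbb R$.*

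(a) *If $\phi\in\bar H_{\rm loc}(R^s)$, then $f\in X^s_{\rm loc}(V)$ and*
$$\partial_u^j\phi\in\bar H_{\rm loc}(\omega^{s-j})\qquad\text{for all }j\ge0. \tag{9}$$

(b) *If $f\in X^s_{\rm loc}(V)$, and $\phi$ vanishes for $y$ outside a compact subset of $Y$, then $\phi\in\bar H_{\rm loc}(R^s)$.*

*Here $X^s_{\rm loc}(V)$ refers to condition (1) in the chart of the box.*

*Proof.* By iterating Lemma 7, we may multiply any weight for which $\phi\in\bar H_{\rm loc}(m)$ by arbitrary powers of $W/R$ and $W/\omega$. Both factors are at least 1, and $(R/\omega)^{\pm1}\le(W/R)(W/\omega)$. Hence
$$\phi\in\bar H_{\rm loc}(R^s)\iff\phi\in\bar H_{\rm loc}(\omega^s). \tag{10}$$
When these conditions hold, $\phi\in\bar H_{\rm loc}(\omega^{s-j}W^j)$ for all $j$, which gives (9).

Since $\phi$ extends to a neighbourhood of the compact set $\bar B$, the conditions in (10) hold for some $s$. Then (9) and the Sobolev embedding in $u$ give $\phi\in C^\infty([0,\varepsilon);\mathcal D'(V))$.

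(a) By (9) and $\Lambda\le\omega$, all first derivatives of $\phi$ lie in $\bar H_{\rm loc}(\omega^{s-1})$. For $\chi\in C_c^\infty(B)$ put $\psi=e^{-\rho v}\chi\phi$. Then
$$\psi\in\bar H(\omega^s),\qquad P_\rho\psi=e^{-\rho v}[P_0,\chi]\phi\in\bar H(\omega^{s-1}).$$
Lemma 6(b) gives $\chi(0,\cdot)f\in H_z(x_s)$.

(b) Let $\phi^0\in\mathcal D'(B)$ be the extension of $u\mapsto\phi(u,\cdot)$ by zero to $u<0$. Then
$$P_0\phi^0=2(\partial_vf)\,\delta(u). \tag{11}$$
Consider test functions $\Theta$ supported in a fixed compact subset of $B$. This set lies in $\{u\le u',\ v\le v'\}$ for some $u'<\varepsilon$ and $v'<v_1$. Let $w$ be the advanced solution on $\mathbb R^n$ of $P_0^{\,t}w=\Theta$, where $P_0^{\,t}$ is the transpose of the model operator.

The function $w$ is smooth and supported in
$$\{u\le u',\ \ v\le v',\ \ |u|+|y|\le C(1+|v|)\}.$$
For $v\ll0$ it solves a constant coefficient wave equation without lower-order terms, so all its derivatives grow at most polynomially. Thus $e^{\rho v}w$ is a Schwartz function.

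The reflection $(u,v)\mapsto(-u,-v)$ turns $P_0^{\,t}$ into a model operator and preserves all weights. Apply Lemma 6(a) to that operator, with $1-s$ in place of $s$. For a fixed large $\rho$ we get
$$|e^{\rho v}w(0,\cdot)|_{x_{1-s}}\le\|e^{\rho v}\Theta\|_{\omega^{-s}}\le C\|\Theta\|_{\omega^{-s}} .$$

By the support hypotheses, $\operatorname{supp}\phi^0\cap\{u\le u',\ v\le v'\}$ is compact in $B$. Choose $\chi\in C_c^\infty(V)$ equal to 1 near $\operatorname{supp}f\cap\{v\le v'\}$. Then (11) gives
$$\langle\phi^0,\Theta\rangle=\langle P_0\phi^0,w\rangle=2\,\langle\partial_v(\chi f),w(0,\cdot)\rangle .$$
Since $1/x_{1-s}=x_s/\lambda$ by (4),
$$|\langle\phi^0,\Theta\rangle|\le2\,|e^{-\rho v}\partial_v(\chi f)|_{x_s/\lambda}\;|e^{\rho v}w(0,\cdot)|_{x_{1-s}}\le C\,|\chi f|_{x_s}\,\|\Theta\|_{\omega^{-s}} .$$
Hence $\phi^0\in H_{\rm loc}(\omega^s)$, and (10) completes the proof. ∎

## 5. Proof of Theorem 1

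**Traces and injectivity.** Let $\phi\in\mathrm{Sol}_+$. By (B), every point of $\mathcal N$ lies in a box in which $\phi$ vanishes initially. By Proposition 8, $\phi$ is smooth in $u$ up to $u=0$. So it has a trace $f$, whose support is past compact.

The local zero extensions patch to a distribution $\phi^0$ on $M$ with past compact support. By (3) and (11), $P\phi^0=Tf$. Therefore $\phi^0=G_+Tf$ by (F2). In particular $\gamma_+$ is injective.

**Surjectivity.** Let $f$ have past compact support. Put $\Psi=G_+Tf$, $\phi=\Psi|_{I^+}\in\mathrm{Sol}_+$ and $f'=\gamma_+\phi$. The distribution $\kappa=\Psi-\phi^0$ is supported in $\mathcal N\cap J^+(\operatorname{supp}f)$.

In a box chosen by (B) for $J^+(\operatorname{supp}f)$, we can write
$$\kappa=\sum_{j=0}^k\kappa_j(z)\,\delta^{(j)}(u),\qquad P_0\kappa=2\,\partial_v(f-f')\,\delta(u).$$
The coefficient of $\delta^{(k+1)}(u)$ in $P_0\kappa$ is $2\partial_v\kappa_k$, so $\partial_v\kappa_k=0$. Since $\kappa_k$ vanishes initially, $\kappa_k=0$. Descending induction gives $\kappa=0$. Then $\partial_v(f-f')=0$, and hence $f=f'$. This proves (a).

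**Regularity.** The implication "$\Rightarrow$" in (b) is Proposition 8(a).

For the converse, let $f\in X^s_{\rm loc}$ and $\Psi=G_+Tf$. On a relatively compact open set $O$, the distribution $\Psi$ depends only on $f$ near the compact set $J^-(\bar O)\cap\operatorname{supp}f$. By a partition of unity we may therefore assume that $K=\operatorname{supp}f$ is compact and lies in $\mathbb R\times Y'$, where $Y'\Subset Y$ are coordinate balls.

By (F1), $J^+(K)\cap\mathcal N\subset\mathbb R\times Y'$. Given $v_1$, choose a box by (B). Since $J^+(K)$ is closed, decreasing $\varepsilon$ also ensures that $J^+(K)\cap\bar B\subset\{y\in Y'\}$. Proposition 8(b) now applies.

Since $v_1$ is arbitrary, $\Psi|_{I^+}$ is $H^s$ up to the boundary near every point of $J^+(K)\cap\mathcal N$. Near all other points of $\mathcal N$ it vanishes. In particular, $\Psi\in H^s_{\rm loc}(O'\setminus\mathcal N)$ for some open set $O'$ with $\mathcal N\subset O'\subset\Omega$.

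Take $\chi\in C^\infty(M)$ equal to 0 near $\mathcal N$ and to 1 near $M\setminus O'$. Then $\chi\Psi$ has past compact support, and
$$P(\chi\Psi)=[P,\chi]\Psi\in H^{s-1}_{\rm loc}(M).$$
By (F2) and (F3), $\chi\Psi\in H^s_{\rm loc}(M)$. This proves (b).

The proof for $\mathrm{Sol}_-$ is the same after reflecting $(u,v)$. The zero extension from $u<0$ satisfies (11) with the opposite sign. ∎

## 6. Proof of Theorem 2

For a distribution $\phi$ on a box and $\vartheta\in C_c^\infty(V)$, define a distribution $\phi^\vartheta$ of one variable by $\langle\phi^\vartheta,\alpha\rangle=\langle\phi,\alpha(u)\vartheta(z)\rangle$. We use two observations.

**(S1)** If $\phi\in H^s_{\rm loc}$, then $\phi^\vartheta\in H^s_{\rm loc}$. This holds because $\alpha\mapsto\alpha\otimes\vartheta$ is bounded on $H^{-s}$, by Peetre's inequality. The same statement holds for $L^1_{\rm loc}$.

**(S2)** A distribution on $\mathbb R$ that is supported at $0$ and lies in $H^{-1/2}_{\rm loc}+L^1_{\rm loc}$ is zero. Indeed, its Fourier transform is a polynomial. It is also the sum of a function tending to zero and a function in $L^2(\langle\tau\rangle^{-1}d\tau)$, so the polynomial vanishes.

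**Existence.** Decrease $\sigma$ if necessary so that $|\sigma|<1/2$. In part (c) this can be done while keeping $s\le\sigma+1$.

By (F4), $1_\pm F\in H^\sigma_{\rm loc}$, and $F=1_+F+1_-F$. Let $K_\pm$ be the sets in the definition of admissibility of $F$. Off $K_\pm$, the distribution $1_\pm F$ is supported in $\mathcal N$, so it vanishes there by (S1) and (S2). Hence
$$\psi_\pm=G_\pm(1_\pm F)$$
is defined, admissible, and supported in $J^\pm$.

By (F3), $\psi_\pm\in H^{\sigma+1}_{\rm loc}$. Since $\sigma+1>1/2$ and $\psi_\pm$ vanishes on one side of $\mathcal N$, both of its traces vanish.

By §5, $G_+Tf$ and $-G_-Tf$ are the zero extensions of the one-sided solutions with trace $f$. So $\phi_{f,F}$ is admissible, solves $P\phi=F$, and has both traces equal to $f$. Moreover $\phi_{f,F}^\vartheta$ is a bounded function near $u=0$.

**Uniqueness.** Let $\phi$ be an admissible solution of $P\phi=F$, and put $\kappa=\phi-\phi_{f,F}$. Then $\kappa|_{I^\pm}\in\mathrm{Sol}_\pm$. By Theorem 1, $\phi$ has both traces, and $\gamma_\pm\phi=f$ implies $\kappa|_{I^\pm}=0$. This completes (a).

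For (b), suppose for instance that $\gamma_+\phi=f$. Then $\kappa'=\kappa-(\kappa|_{I^-})^0$ is supported in $\mathcal N$. Near $u=0$, the distribution $(\kappa')^\vartheta$ differs from $\phi^\vartheta$ by a bounded function. By (S1) and (S2), $\kappa'=0$. Thus $\kappa$ has future compact support and $P\kappa=0$, so $\kappa=0$ by (F2).

**Smooth sources.** Let $F$ be smooth. We first show that $\psi_+$ is smooth on $J^+$ up to the boundary. On a relatively compact open set, $\psi_+$ depends only on $F$ near a compact subset of $J^+$. So we may assume $F\in C_c^\infty(\Omega)$.

Put $\psi=G_+F$. Take $\chi\in C^\infty(M)$ supported in $\Omega$ and equal to 1 near $\mathcal N\cup\operatorname{supp}F$. Then
$$P(1_+\chi\psi)=1_+F+T(\psi|_{\mathcal N})+1_+[P,\chi]\psi .$$
All terms have past compact support, and the last is smooth on $M$. Apply $G_+$ and use Theorem 1(b) for all $s$ on the middle term. This gives the claim, and $\psi_-$ is treated in the same way.

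By Proposition 8, the limits $f_j^\pm$ therefore exist. Let $Q^{(i)}$ be the operator obtained from $Q$ by differentiating its coefficients $i$ times in $u$ and setting $u=0$. Differentiating the equation gives
$$f_0^\pm=f,\qquad 2\,\partial_vf^\pm_{j+1}=\partial_u^j(\mu^{-1}F)\big|_{u=0}-\sum_{i=0}^j\binom ji\,Q^{(j-i)}f_i^\pm . \tag{12}$$
Here $f_j^+$ has past compact support and $f_j^-$ has future compact support. These conditions determine the $f_j^\pm$.

**Necessity in (d).** Suppose $\phi=\phi_{f,F}\in H^s_{\rm loc}$. Subtracting $\psi_+$ on $I^+$ and applying Theorem 1(b) gives $f\in X^s_{\rm loc}$.

The function $\phi^\vartheta$ lies in $H^s_{\rm loc}$ and is smooth on each side of $0$, up to $0$. Suppose its first jump occurs in the $j$-th derivative. After a cutoff, its Fourier transform is then asymptotic to a nonzero multiple of $\tau^{-j-1}$, which forces $s<j+\frac12$. Hence $f_j^+=f_j^-$ for $j\le s-\frac12$.

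**Sufficiency in (d).** By Theorem 1, $\phi=\phi_{f,F}$ is $H^s_{\rm loc}$ on $I^\pm$. Its support is a closed subset of $M$ contained in $\Omega$, so only points of $\mathcal N$ remain.

Around such a point choose a box by (B) and its time reversal. Let $\psi=\chi\phi$ with $\chi\in C_c^\infty(B)$. By (9) and the one-sided smoothness of $\psi_\pm$,
$$\int_{u\ne0}|\partial_u^j\psi|^2_{\omega^{s-j}}\,du<\infty\qquad\text{for all }j\geq 0. \tag{13}$$
Also, $\psi$ is the sum of the zero extensions of its two halves.

*Case $s<0$.* We may take $F=0$, since $\psi_\pm\in L^2_{\rm loc}$. By (13), $\phi\in H_{\rm loc}(\omega^s)$, and $P_0\phi=0$ on all of $B$. Iterating Lemma 7(a) gives $\phi\in H_{\rm loc}(\omega^s(W/R)^{|s|})$. This weight is at least $R^s$, because $W\ge\omega$.

*Case $s\ge0$.* Let $k\ge0$ be the least integer with $s<k+\frac32$. By hypothesis, the one-sided limits of $\partial_u^j\psi$ agree for $j\le k$.

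Consider a function $\varphi$ on $\mathbb R$ that is $H^{k+2}$ on each half-line and whose derivatives up to order $k$ match at $0$. Its distributional derivative of order $k+2$ is an $L^2$ function plus a multiple of $\delta$. Both are controlled by the one-sided $H^{k+2}$ norms. Since $2s-2(k+2)<-1$, taking Fourier transforms gives the case $\omega=1$ of
$$\int(\omega^2+\tau^2)^s\,|\hat\varphi(\tau)|^2\,d\tau\le C\sum_{j=0}^{k+2}\omega^{2(s-j)}\int_{u\neq0}|\varphi^{(j)}|^2\,du .$$
Rescaling $u$ gives this inequality for every number $\omega>0$, with the same $C$.

For almost every $\zeta$, apply it to the Fourier transform of $\psi$ in $z$, with $\omega=\omega(\zeta)$. Integrate in $\zeta$. By (13), $\psi\in H(W^s)\subset H(R^s)$. This proves (d).

**Part (c)** follows from (d) with $F=0$, because $\psi_\pm\in H^{\sigma+1}_{\rm loc}\subset H^s_{\rm loc}$.

**Part (e).** By (12), the $f_j^\pm$ depend sequentially continuously in $\mathcal D'$ on data supported in $K$. So the data space is closed in the Fréchet space $X^s_{\rm loc}$. By (F2), the map $f\mapsto\phi_{f,0}$ has closed graph, and hence is continuous.

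It takes values in the Fréchet space $\mathcal Z$ of homogeneous $H^s_{\rm loc}$ solutions supported in $J^+(K)\cup J^-(K)$. On $\mathcal Z$, the functional $\phi\mapsto\langle\gamma_+\phi,\vartheta\rangle$ is the pointwise limit of the continuous functionals $\phi\mapsto\langle\phi^\vartheta,\alpha_i\rangle$, where $(\alpha_i)$ is an approximate identity supported in $u>0$. By the Banach–Steinhaus theorem it is continuous.

Thus $\gamma_+:\mathcal Z\to X^s_{\rm loc}$, which is defined by Theorem 1, has closed graph and is continuous. It is a left inverse of the solution map. The solution map is therefore a topological isomorphism onto its range, which is complete and hence closed. ∎

## 7. Proof of Theorem 3

(a) In the collar, write $\mu^{-1}\Box_g=2\partial_u\partial_v+\beta\partial_u+(\text{terms without }\partial_u)$. Put
$$\alpha(v,y)=\exp\Big(-\tfrac12\int_0^v\beta(0,v',y)\,dv'\Big),\qquad\phi=\alpha\,\delta(u).$$
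The coefficient of $\delta'(u)$ in $\Box_g\phi$ vanishes. Hence $\Box_g\phi=-q_0\phi$ for a real $q_0\in C^\infty(\mathcal N)$. Since $\mathcal N$ is closed, $q_0$ extends to a real $q\in C^\infty(M)$, and then $(\Box_g+q)\phi=0$.

The distribution $\phi$ is admissible, with $K_\pm=\mathcal N\cap\{\pm t\ge0\}$. It vanishes on $I^\pm$, so both traces are zero. It lies in $H^s_{\rm loc}$ for all $s<-1/2$. In Minkowski space one may take $q=0$ and $\phi=\delta(t-x^1)$.

(b) For $f\in C_c^\infty(V)$ and $F=0$, equation (12) gives
$$f_1^+-f_1^-=-\tfrac12\int Q^{(0)}f\,dv .$$
Take $f=\chi(z)e^{iy\cdot\eta}\mathbf e$, with $0\le\chi\not\equiv0$ and a constant vector $\mathbf e\ne0$. The integral equals
$$e^{iy\cdot\eta}\Big(\eta_j\eta_k\int h^{jk}\chi\,dv\;\mathbf e+O(|\eta|)\Big).$$
This is not identically zero for large $|\eta|$. Now apply Theorem 2(d).

(c) By Theorem 1, the two assertions are equivalent to $H^r_c\subset X^s_{\rm loc}$ and to $X^s_{\rm loc}\subset H^r_{\rm loc}$, respectively. Take $\rho=1$. The weight $x_s=\Lambda^s(\Lambda/\lambda)^{s-1}$ lies between $\Lambda^s$ and $\Lambda^{2s-1}$, which proves sufficiency.

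Conversely, by the closed graph theorem, either inclusion gives a norm inequality on sections with fixed compact support. By (5),
$$|\chi e^{iz\cdot\zeta}|_m\asymp m(\zeta)$$
for each tangential weight $m$ and each fixed cutoff $\chi\neq0$. Along $\eta=0$ we have $x_s=\Lambda^s$, and along $\xi=0$ we have $x_s=\Lambda^{2s-1}$. Letting $|\zeta|\to\infty$ in these two directions gives the stated conditions on $r$. ∎
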